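\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ess}{\operatorname{Ess}}
\newcommand{\Rook}{\operatorname{Rook}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\cO}{\mathcal O}
\newcommand{\fB}{\mathfrak B}
\newcommand{\ba}{\mathbf a}
\newcommand{\br}{\mathbf r}

\begin{document}

\title{Rook placements and higher extensions to Verma modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ko, Mazorchuk and Mr{\dj}en discovered that Fulton's essential set governs first extensions from simple modules to Verma modules over $\mathfrak{sl}_n$. Only two Kazhdan--Lusztig cells contribute to these extensions. We show that, in higher degrees, the essential set reaches every cell. The space $\Ext^i(L_x,\Delta_y)$ vanishes below the degree $a=\ba(w_0x)$, and the sharp bound for its dimension in degree $a$ is $a!$. For a class of simple modules which meets every cell, we bound this dimension from both sides by sums over rook placements on the essential set of $y$. The bounds coincide under an explicit condition on $y$. Consequently, in each fixed degree, the dimension is a permanent for almost all pairs outside the vanishing range. For the cells of hook shape we determine the dimension for all $x$ and $y$. We apply the results to socles of generalized Verma modules.
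\end{abstract}

\maketitle

\section{Introduction, motivation and description of results}\label{s1}

\subsection{Setup}\label{s1.1}

Let $\cO_0$ be the principal block of the BGG category $\cO$ for $\mathfrak g=\mathfrak{sl}_n(\mathbb C)$, see \cite{Hu}. For $x\in S_n$, we write $\Delta_x$ for the Verma module of highest weight $x\rho-\rho$ and $L_x$ for its simple top. The length function on $S_n$ is $\ell$, the Bruhat order is $\leq$, the identity is $e$, the longest element is $w_0$, and $s_p=(p,p+1)$.

We write $u\leftrightarrow(P,Q)$ for the Robinson--Schensted correspondence. The common shape $\lambda$ of $P$ and $Q$ is the \emph{shape} of $u$, and the elements of a given shape form a two-sided Kazhdan--Lusztig cell. The shape of $e$ has one row. A \emph{descent} of a standard tableau is an entry $p$ such that $p+1$ lies in a lower row. The left and right descents of $u$ are the descents of $P$ and $Q$, respectively. Lusztig's $\ba$-function is given by
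\[
\ba(u)=\sum_{c\geq1}(c-1)\lambda_c .
\]

The numbers studied in this paper are
\[
m(u,w):=\dim\Ext_{\cO}^{\ba(u)}(L_{w_0u},\Delta_{w_0w}),\qquad u,w\in S_n.
\]
We describe them using the rank function $r_w(j,i)=|\{p\leq j: w(p)\leq i\}|$ and the set
\[
E(w)=\{(j,i)\in\{1,\dots,n-1\}^2: w(j)\leq i<w(j+1),\ w^{-1}(i)\leq j<w^{-1}(i+1)\}.
\]
This is a mirror image of the essential set of Fulton \cite{Fu}: we have $(j,i)\in E(w_0y)$ if and only if $(j,n-i)\in\Ess(y)$.

\subsection{Motivation}\label{s1.2}

Extensions from Verma modules to simple modules are given by Kazhdan--Lusztig polynomials. Much less is known in the opposite direction. Ko, Mazorchuk and Mr{\dj}en \cite{KMM1} computed $\Ext^1_{\cO}(L_x,\Delta_y)$ for $\mathfrak{sl}_n$. For $x\neq w_0$, this space has dimension at most one, it can be non-zero only if $\ba(w_0x)=1$, and the elements $x$ for which it is non-zero are listed by $\Ess(y)$. First extensions in other types are studied in \cite{KMM2}, and applications to extensions between Verma modules appear in \cite{KM}.

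This leaves open what happens for the simple modules in all the remaining cells, which only higher extensions can detect. The argument in \cite{KMM1} rests on a closed formula for the Kazhdan--Lusztig polynomials of one particular cell, so a different method is needed.

\subsection{Description of the main results}\label{s1.3}

We start with what holds for every simple module.

\begin{theorem}\label{thm1}
Let $u,w\in S_n$, and let $\lambda$ be the shape of $u$.
\begin{enumerate}[$($i$)$]
\item\label{thm1.1} We have $\Ext^i_{\cO}(L_{w_0u},\Delta_{w_0w})=0$ for $i<\ba(u)$.
\item\label{thm1.2} We have $m(u,w)\leq\ba(u)!$.
\item\label{thm1.3} If $m(u,w)\neq0$, then there are at most $n-\lambda_1$ elements of $E(w)$ whose first coordinates together cover all right descents of $u$ and whose second coordinates together cover all left descents of $u$.
\end{enumerate}
\end{theorem}

Claim~\eqref{thm1.1} is close to the estimates in \cite{KMM3}, and we make no claim of novelty for it. It shows that $m(u,w)$ measures the first extension which can be non-zero.

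Put $k=n-\lambda_1$. A tableau of shape $\lambda$ has at most $k$ descents. We call it \emph{tight} if it has exactly $k$, that is, if every entry $p$ outside the first row lies strictly lower than $p-1$. We call $u\leftrightarrow(P,Q)$ \emph{tight} if $P$ and $Q$ are tight. All elements of hook shape are tight. So are the longest elements of parabolic subgroups, and hence every two-sided cell contains tight elements.

Let $u\neq e$ be tight, with left and right descent sets
\[
I=\{i_1<\dots<i_k\}\qquad\text{and}\qquad J=\{j_1<\dots<j_k\}.
\]
Delete the first rows of $P$ and $Q$ and renumber the remaining entries, keeping their order. This gives standard tableaux $\bar P,\bar Q$ and an element $\bar u\leftrightarrow(\bar P,\bar Q)$ of $S_k$, with $\ba(u)=k+\ba(\bar u)$. Set
\[
\Rook(u,w)=\{\sigma\in S_k:(j_b,i_{\sigma(b)})\in E(w)\text{ for } b=1,\dots,k\}.
\]
These are the placements of $k$ non-attacking rooks on $E(w)\cap(J\times I)$. For $\sigma\in S_k$, put
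\[
N(\sigma)=\ell(\sigma)+\sum_{b=1}^k r_w(j_b,i_{\sigma(b)}).
\]
We call $\sigma$ \emph{isolated} if $N(\tau)<N(\sigma)$ for all $\tau>\sigma$ in $S_k$. Finally, for $1\leq b,c<k$, put
\[
n_{b,c}=|\{p: j_b<p\leq j_{b+1},\ i_c<w(p)\leq i_{c+1}\}|.
\]
We say that $w$ is \emph{spread} for $u$ if all $n_{b,c}\geq2$. Our main result passes from $\mathfrak{sl}_n$ to $\mathfrak{sl}_k$, where $k$ does not exceed the degree of the extension.

\begin{theorem}\label{thm2}
Let $u\in S_n\setminus\{e\}$ be tight and let $w\in S_n$.
\begin{enumerate}[$($i$)$]
\item\label{thm2.1} We have
\[
\sum_{\substack{\sigma\in\Rook(u,w)\\ \sigma\text{ isolated}}}m(\bar u,\sigma)\ \leq\ m(u,w)\ \leq\sum_{\sigma\in\Rook(u,w)}m(\bar u,\sigma).
\]
\item\label{thm2.2} If $w$ is spread for $u$, then
\[
m(u,w)=\sum_{\sigma\in\Rook(u,w)}m(\bar u,\sigma).
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor3}
Fix $a\geq1$.
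\begin{enumerate}[$($i$)$]
\item\label{cor3.1} If $u$ is tight of shape $(n-a,a)$ and $w$ is spread for $u$, then
\[
\dim\Ext^a_{\cO}(L_{w_0u},\Delta_{w_0w})=|\Rook(u,w)|.
\]
This is the permanent of the $J\times I$ submatrix of the indicator matrix of $E(w)$.
\item\label{cor3.2} Among all pairs $(u,w)\in S_n^2$ with $\ba(u)\leq a$, the proportion covered by \eqref{cor3.1} tends to $1$ as $n\to\infty$.
\item\label{cor3.3} For $n=2a(a+1)$, there are $u,w\in S_n$ with $\ba(u)=a$ and $m(u,w)=a!$.
\end{enumerate}
\end{corollary}

For hook shapes no condition on $w$ is needed.

\begin{theorem}\label{thm4}
Let $u$ have shape $(n-k,1^k)$, where $1\leq k<n$, so that $\ba(u)=\binom{k+1}{2}$. For every $w\in S_n$,
\[
m(u,w)=\begin{cases}
1,&\text{if all }(j_b,i_b)\in E(w)\text{ and all }n_{b,b}\geq1;\\
0,&\text{otherwise.}
\end{cases}
\]
\end{theorem}

The case $k=1$ of Theorem~\ref{thm2} or Theorem~\ref{thm4}, combined with Theorem~\ref{thm1}\eqref{thm1.1}, recovers the ungraded formula of \cite{KMM1} for $\Ext^1_{\cO}(L_x,\Delta_y)$ with $x\neq w_0$.

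These results are proved in Section~\ref{s2}. The decomposition theorem turns $m(u,w)$ into the dimension of a homomorphism space in a singular block. We compute that space in Webster's diagrammatic model \cite{We1} of the block, where each rook becomes a strand.

\subsection{Description of additional results}\label{s1.4}

In Section~\ref{s3} we show that the socle multiplicities of generalized Verma modules in $\cO_0$ are among the numbers $m(u,w)$. If the Levi subalgebra has a single simple factor, this determines the socle of every such module and shows that it is multiplicity free. If the Levi subalgebra has $k$ factors $\mathfrak{sl}_2$, the multiplicity $k!$ can occur. Section~\ref{s4} discusses the limits of our results.

\section{Proofs of the main results}\label{s2}

\subsection{Category $\cO$ tools}\label{s2.1}

Let $X=SL_n/B$. We denote by $\IC_w$, $j_{w!}$ and $j_{w*}$ the simple, standard and costandard perverse sheaves attached to the Schubert cell of $w$. They are $B$-equivariant, so they can be convolved. Morphisms are taken in the bounded derived category of complexes constructible along Schubert cells. We normalize the cell orders so that $e$ is minimal, and the Kazhdan--Lusztig polynomials $p_{e,z}\in\mathbb Z[v]$ as in \cite{KMM1}. The structure constants of the Kazhdan--Lusztig basis are $h_{p,q,z}\in\mathbb Z[v,v^{-1}]$. We use the following standard facts.

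\begin{enumerate}[(F1)]
\item The category $\cO_0$ is equivalent to the category of Schubert-constructible perverse sheaves, with $L_x\mapsto\IC_{w_0x^{-1}}$ and $\Delta_y\mapsto j_{w_0y^{-1}!}$. Extensions in $\cO_0$ agree with morphisms in the derived category of sheaves \cite[\S\S3.3, 3.5]{BGS}.
\item The dimension of $\Hom(\IC_z,\IC_e[i])$ is the coefficient of $v^i$ in $p_{e,z}$ \cite{KL}.
\item The functors $-*\IC_q$ and $-*\IC_{q^{-1}}$ are biadjoint. The complex $\IC_p*\IC_q$ is a direct sum of shifts $\IC_z[i]$, with multiplicities given by the coefficients of $h_{p,q,z}$. The sheaf $j_{w*}$ is the convolution of the $j_{s*}$ along a reduced word for $w$. Convolution with $j_{w*}$, on either side, is right $t$-exact and is inverse to convolution with $j_{w^{-1}!}$. See \cite{Ac,BBM}.
\item The function $\ba$ is weakly increasing along the cell orders, $p_{e,z}\in v^{\ba(z)}\mathbb Z[v]$, and $\deg h_{p,q,z}\leq\ba(z)$. In $S_n$, the coefficient of $v^{\ba(z)}$ in $h_{p,q,z}$ is $1$ if $p\leftrightarrow(P,R)$, $q\leftrightarrow(R,Q)$ and $z\leftrightarrow(P,Q)$ for some $P,Q,R$, and is $0$ otherwise. The last statement says that Lusztig's asymptotic ring of $S_n$ is a sum of matrix rings. See \cite{Lu}.
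\end{enumerate}

Left convolution is a functor on the $B$-equivariant category. We apply it only to morphisms from ${}^pD^{\leq0}$ to ${}^pD^{\geq0}$, and these are the same with or without equivariance.

Let $T_w$ be the twisting functor, see \cite{AS}. The functor $T_s$ kills every module on which the corresponding $\mathfrak{sl}_2$ acts locally finitely.

Let $\nu=(\nu_1\leq\dots\leq\nu_n)$ be a sequence of integers, with stabilizer $S_\nu$. Taking global sections of twisted $D$-modules gives an exact functor $\Gamma$ from $B$-equivariant perverse sheaves to $\cO$, with the following properties \cite{BB,Ka}.

\begin{enumerate}[(F1)]
\setcounter{enumi}{4}
\item The module $\Gamma(\IC_z)$ is simple of highest weight $z\nu-\rho$ if $z$ is shortest in $zS_\nu$, and is zero otherwise. The functor $\Gamma$ is fully faithful on the Serre quotient by its kernel.
\end{enumerate}

We also use the standard compatibility
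\begin{equation}\label{twist}
\Gamma\big({}^pH^0(j_{w*}*M)\big)\cong T_w\Gamma(M).
\end{equation}
To recall the reason, take $w=s$, which suffices by right exactness. Left convolution with $j_{s*}$ is translation by $s$ followed by averaging over the root subgroup of $s$. On global sections it is therefore computed by the complex ${}^s\Gamma(M)\to{}^s\Gamma(M)[e_s^{-1}]$ in degrees $-1,0$, where $e_s$ is the root vector. The cokernel is $T_s\Gamma(M)$ by definition.

\subsection{From extensions to homomorphisms}\label{s2.2}

\begin{proposition}\label{prop5}
Theorem~\ref{thm1}\eqref{thm1.1} holds. Moreover, if $u\leftrightarrow(P,Q)$, $p\leftrightarrow(P,R)$ and $q\leftrightarrow(Q,R)$, then
\[
m(u,w)=\dim\Hom(j_{w*}*\IC_q,\IC_p).
\]
\end{proposition}

\begin{proof}
By (F3), we have $\Hom(\IC_u,j_{w!}[i])=\Hom(\IC_u*j_{w^{-1}*},\IC_e[i])$. The complex $\IC_u*j_{w^{-1}*}$ lies in ${}^pD^{\leq0}$. Since $j_{s*}$ is an extension of $\IC_e$ by $\IC_s$, each composition factor $\IC_z$ of its perverse cohomology satisfies $z\geq_{\mathtt R}u$. Thus $\ba(z)\geq\ba(u)$, and (F2) and (F4) give
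\begin{equation}\label{vanish}
\Hom(\IC_u,j_{w!}[i])=0\qquad\text{for } i<\ba(u).
\end{equation}
As $\ba(w_0x^{-1})=\ba(w_0x)$, Theorem~\ref{thm1}\eqref{thm1.1} follows from (F1).

Put $m'(u,w)=\dim\Hom(\IC_u,j_{w!}[\ba(u)])$. By adjunction,
\[
\Hom(\IC_p,j_{w!}*\IC_q)=\Hom(\IC_p*\IC_{q^{-1}},j_{w!}).
\]
A summand $\IC_z[-i]$ of $\IC_p*\IC_{q^{-1}}$ has $i\leq\ba(z)$. By \eqref{vanish}, it contributes only if $i=\ba(z)$. By (F4), there is exactly one summand with $i=\ba(z)$, and it has $z=u$. Using Verdier duality for the second equality, we get
\[
m'(u,w)=\dim\Hom(\IC_p,j_{w!}*\IC_q)=\dim\Hom(j_{w*}*\IC_q,\IC_p).
\]
The last space is isomorphic to $\Hom(\IC_q,j_{w^{-1}!}*\IC_p)$, so $m'(u,w)=m'(u^{-1},w^{-1})$. The diagram automorphism shows that $m'$ is also invariant under simultaneous conjugation by $w_0$. Hence, by (F1), $m(u,w)=m'(w_0u^{-1}w_0,w_0w^{-1}w_0)=m'(u,w)$.
\end{proof}

For a word $\br=(r_1,\dots,r_n)$ of positive integers, let $L(\br)$ be the simple module of highest weight $-\br-\rho$. For a standard tableau $P$, put $L(P)=L(\br)$, where $r_p$ is the number of the row containing $p$. We call this $\br$ the \emph{row word} of $P$.

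\begin{proposition}\label{prop6}
If $u\leftrightarrow(P,Q)$, then $m(u,w)=\dim\Hom_{\mathfrak g}(T_wL(Q),L(P))$.
\end{proposition}

\begin{proof}
Let $p$ and $q$ be the permutations obtained by reading the rows of $P$ and $Q$ from the bottom row to the top row. Their insertion tableaux are $P$ and $Q$, and their recording tableaux coincide. Let $\nu$ be the weakly increasing sequence with $\lambda_c$ entries equal to $-c$, for each $c$. Then $p$ and $q$ are shortest in their cosets modulo $S_\nu$, and (F5) gives $\Gamma(\IC_p)=L(P)$ and $\Gamma(\IC_q)=L(Q)$.

Put $M={}^pH^0(j_{w*}*\IC_q)$, so that $m(u,w)=\dim\Hom(M,\IC_p)$. If $\IC_z$ is a quotient of $M$, then $\Hom(\IC_q,j_{w^{-1}!}*\IC_z)\neq0$, whence $q\geq_{\mathtt L}z$. Each right descent of $z$ is then a right descent of $q$, so $\Gamma(\IC_z)\neq0$. Thus $\Gamma$ kills no non-zero quotient of $M$ and does not kill $\IC_p$. Passing to the Serre quotient therefore does not change $\Hom(M,\IC_p)$, and the claim follows from (F5) and \eqref{twist}.
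\end{proof}

\subsection{Diagrammatic tools}\label{s2.3}

We recall Webster's version \cite{We1} of the algebras of Khovanov--Lauda \cite{KhL} and Rouquier \cite{Ro}. We need the case in which all red strands carry the first fundamental weight. Our diagrams are mirror images of his.

Fix non-negative integers $k_0=n,k_1,k_2,\dots$, almost all zero. A \emph{sequence} $f$ is a word with $k_c$ letters $c$, for each $c$. The letters are called \emph{colours}. The colour $0$ is \emph{red} and the others are \emph{black}. \emph{Gap} $i$ of $f$ is the part between the $i$-th and the $(i+1)$-st red letters. Gaps $0$ and $n$ are the two outer parts.

For $w\in S_n$, a \emph{$w$-diagram} consists of coloured strands going upwards from a sequence $f$ to a sequence $f'$. Black strands may carry dots. Two red strands cross at most once, and the $p$-th red strand at the bottom is the $w(p)$-th one at the top.

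Attach a variable $t_{c,b}$ to the $b$-th strand of colour $c\geq1$, counted from the left at any given height, and put $t_{0,b}=0$. A diagram, read upwards, defines an operator on polynomials in these variables by the following rules.
\begin{itemize}
\item A dot multiplies by the variable of its strand.
\item A crossing of the $b$-th and $(b+1)$-st strands of colour $c\geq1$ acts as the divided difference $(t_{c,b}-t_{c,b+1})^{-1}(s-1)$, where $s$ swaps the two variables.
\item If the $b'$-th strand of colour $c+1$ moves to the right across the $b$-th strand of colour $c$, we multiply by $t_{c+1,b'}-t_{c,b}$.
\item All other crossings act as $1$.
\end{itemize}
Let $f'\fB_wf$ be the span of the operators of all $w$-diagrams from $f$ to $f'$, and let $\fB_w$ be the direct sum of these spaces. Stacking makes $A:=\fB_e$ an algebra, in which the sequences are orthogonal idempotents, and makes each $\fB_w$ an $A$-bimodule. Put $G=\prod_{c\geq1}S_{k_c}$. The following two facts are in \cite[Sections 4 and 6]{We1}.

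\begin{enumerate}[(W1)]
\item The algebra $A$ is generated by sequences, dots and crossings, with the following defining relations. Distant generators commute, and so do dots. A dot slides through a crossing, with the correction $\pm(\text{uncrossed strands})$ if the two colours are equal. A double crossing equals $0$ for equal colours, $t_{c+1,b'}-t_{c,b}$ for neighbouring colours, and $1$ otherwise. The braid relation holds, with the correction $\pm(\text{uncrossed strands})$ for the colours $(c,c\pm1,c)$, where $c\geq1$.
\item For each $\pi\in G$, choose any $w$-diagram $d_\pi$ from $f$ to $f'$ without dots, in which the black strands are permuted by $\pi$ and any two strands cross at most once. The products $d_\pi\cdot(\text{monomial})$ form a basis of $f'\fB_wf$. Expanding a diagram in this basis does not increase the number of crossings.
\end{enumerate}

Webster defines these spaces by relations. The operators satisfy his relations, and the spanning set in (W2) is linearly independent because $\pi$ is the unique Bruhat maximal permutation occurring in the operator $d_\pi$. So the two definitions agree.

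For a partition $\lambda$ of $n$, take $k_c=\lambda_{c+1}+\lambda_{c+2}+\cdots$. Then $k_1=k$ and $\sum_{c\geq1}k_c=\ba(u)$ for $u$ of shape $\lambda$. If $\br$ is a word with $\lambda_c$ letters $c$, let $f(\br)$ be the concatenation of the words $(r_p-1,\dots,1,0)$ for $p=1,\dots,n$. We use the comparison theorem of \cite[Sections 5 and 9]{We1} in the following form.

\begin{enumerate}[(W1)]
\setcounter{enumi}{2}
\item The block of $\cO$ containing these $L(\br)$ is equivalent to the category of finite dimensional $A$-modules killed by every sequence ending in a black letter. The functor $T_w$ corresponds to $\fB_w\otimes_A-$. The module $L(\br)$ corresponds to the unique simple object $D(\br)$ with the following two properties: $f(\br)D(\br)\neq0$, and $fD(\br)=0$ whenever, for some $p$, the sequence $f$ has more black letters to the right of its $p$-th red letter than $f(\br)$ does.
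\end{enumerate}

The last assertion expresses that Verma modules correspond to Webster's standard modules. In his bimodule, diagrams with a slice ending in a black letter are also set to zero. This makes no difference after tensoring with a module as in (W3). Indeed, by (W2), the part below such a slice can be rewritten so that the last strand stays on the far right until it is below all red crossings.

Write $D(P)$ for the module corresponding to $L(P)$. For $u\leftrightarrow(P,Q)$, Proposition~\ref{prop6} and (W3) give
\begin{equation}\label{H}
m(u,w)=\dim H(u,w),\qquad H(u,w):=D(P)^*\otimes_A\fB_w\otimes_AD(Q).
\end{equation}

\begin{lemma}\label{lem7}
If $p$ is a descent of $P$ and gap $p$ of $f$ contains no letter $1$, then $fD(P)=0$.
\end{lemma}

\begin{proof}
Crossings of a red strand with a strand of colour at least $2$ are invertible, so we may assume that gap $p$ is empty. Crossings of two red strands act as $1$, so $f\fB_{s_p}=fA$. Hence $fD(P)\cong f(\fB_{s_p}\otimes_AD(P))$. This is zero, because $L(P)$ is locally finite for the $\mathfrak{sl}_2$ of $s_p$ and is therefore killed by $T_{s_p}$.
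\end{proof}

\subsection{Proof of Theorem~\ref{thm1}\eqref{thm1.2} and \eqref{thm1.3}}\label{s2.4}

The quotient of $A$ through which $D(Q)$ factors is finite dimensional and graded, with dots in degree $2$, see \cite[Section 4]{We1}. So the dots act by commuting nilpotent operators, and we can choose $0\neq\eta\in fD(Q)$ killed by all of them. Choose also $0\neq\xi\in D(P)^*f'$. These vectors generate the respective simple modules. By (W2), the elements $\xi\otimes d_\pi\otimes\eta$, for $\pi\in G$, span $H(u,w)$. Thus $m(u,w)\leq\prod_{c\geq1}k_c!\leq\ba(u)!$.

For \eqref{thm1.3}, let $f$ and $f'$ vary. Suppose that a black strand of $d_\pi$ crosses a red strand bounding its top or bottom gap. Then two strands which are neighbours at that end, and are not both red, must cross. We can choose $d_\pi$ with this crossing at that end and move the crossing across the tensor sign. By induction on the number of crossings, $H(u,w)$ is spanned by tensors $\xi\otimes d\otimes\eta$ in which no black strand of $d$ crosses a red strand bounding its top or bottom gap.

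Take a non-zero tensor of this kind. By Lemma~\ref{lem7}, a strand of colour $1$ starts in gap $j$ for each descent $j$ of $Q$, and one ends in gap $i$ for each descent $i$ of $P$. If such a strand goes from gap $j$ to gap $i$, then avoiding the bounding red strands means exactly that $(j,i)\in E(w)$. Since there are $k$ strands of colour $1$, the claim follows. \qed

\subsection{Simple modules for tight tableaux}\label{s2.5}

For a sequence $f$, let $\bar f$ be obtained by erasing the red letters and lowering the other colours by one. Let $\bar A$ and $\bar\fB_\sigma$, for $\sigma\in S_k$, be the algebra and the bimodules for the sequences $\bar f$. Put $z_b=t_{1,b}$.

A diagram in $A$ is \emph{flat} if its strands of colour $1$ cross neither each other nor red strands. For a flat diagram $g$, setting all $z_b=0$ in its operator gives an element $\bar g\in\bar A$.

Let $I=\{i_1<\dots<i_k\}\subset\{0,\dots,n\}$. A sequence has \emph{type $I$} if it has one letter $1$ in gap $i$ for each $i\in I$. Two sequences of type $I$ with the same $\bar f$ are joined by crossings of red strands with strands of colour at least $2$, and these act as $1$. It follows that every diagram in $\bar A$ has the form $\bar g$, with $g$ flat and with any prescribed lifts of type $I$ of its two ends.

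The next construction is in the spirit of the homogeneous modules of Kleshchev and Ram \cite{KR}.

\begin{lemma}\label{lem8}
Let $\bar D$ be an $\bar A$-module. Assume that $\bar f\bar D=0$ whenever $i_{b+1}=i_b+1$ and the $b$-th and $(b+1)$-st red letters of $\bar f$ are adjacent. Then there is an $A$-module $\bar D^I$ such that $f\bar D^I=\bar f\bar D$ for $f$ of type $I$ and $f\bar D^I=0$ for all other $f$. A flat generator $g$ acts on it as $\bar g$, and all other generators act as zero.
\end{lemma}

\begin{proof}
We check the relations in (W1), and may assume that both ends have type $I$. A relation among flat diagrams is an identity of operators, so it survives the substitution $z_b=0$. A commutation of distant generators, one of which is not flat, reads $0=0$.

Consider any other relation. It involves two or three consecutive strands. If two of them have colour $1$, then, since the type is $I$, the colours are $(1,0,1)$. In this case $f\bar D^I=0$ by assumption. Otherwise the relation involves a crossing of colours $1$ and $0$, and each of its terms contains either such a crossing or a dot of colour $1$. So all terms act as zero.
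\end{proof}

\begin{proposition}\label{prop9}
If $P$ is tight, with descent set $I\neq\varnothing$, then $D(P)\cong D(\bar P)^I$.
\end{proposition}

\begin{proof}
The entries of $P$ outside the first row are the numbers $i_b+1$. If $i_{b+1}=i_b+1$, then tightness shows that $b$ is a descent of $\bar P$. So Lemma~\ref{lem7}, applied to $\bar P$, gives the hypothesis of Lemma~\ref{lem8}. The module $D=D(\bar P)^I$ is simple, because all diagrams in $\bar A$ lift to flat ones. A sequence of type $I$ does not end in $1$, and if it ends in a higher colour, then $\bar f$ ends in a black letter. Hence $D$ belongs to the category in (W3).

Let $\br$ and $\bar\br$ be the row words of $P$ and $\bar P$. The sequence $f(\br)$ has type $I$ and $\overline{f(\br)}=f(\bar\br)$, so $f(\br)D\neq0$.

Now let $fD\neq0$ and fix $p$. The sequences $f$ and $f(\br)$ have the same number $b$ of letters $1$ to the left of the $p$-th red letter. If $b=0$, all black letters of $f(\br)$ lie to the right of that red letter, and there is nothing to check. Let $b>0$. The letters of colour at least $2$ to the right of the $p$-th red letter of $f$ lie to the right of the $b$-th letter $1$. By (W3) for $D(\bar P)$, their number is at most the number of such letters to the right of the $b$-th letter $1$ in $f(\br)$. All of the latter lie to the right of the $p$-th red letter of $f(\br)$. Thus $D$ has both properties which characterize $D(\br)$.
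\end{proof}

\subsection{Leading terms}\label{s2.6}

Let $u\neq e$ be tight and put $H=H(u,w)$. From now on, unless stated otherwise, $w$-diagrams have a bottom $f$ of type $J$ and a top $f'$ of type $I$. By Proposition~\ref{prop9}, the space $H$ is the quotient of
\[
\bigoplus_{f',f}D(\bar P)^*\bar f'\otimes_{\mathbb C} f'\fB_wf\otimes_{\mathbb C}\bar fD(\bar Q)
\]
by the following relations.
\begin{enumerate}[(H1)]
\item A flat diagram $g$ passes through either tensor sign, becoming $\bar g$.
\item We have $\xi\otimes d\otimes\eta=0$ if $d$ begins or ends with a crossing of colours $1$ and $0$.
\end{enumerate}

Every operator $\theta$ has a unique expansion $\theta=\sum_{\sigma\in S_k}\sigma\theta_\sigma$. Here $\sigma$ permutes $z_1,\dots,z_k$, and $\theta_\sigma$ involves only rational functions and permutations of the other variables. Each denominator which occurs is a product of a homogeneous polynomial in the $z_b$ and a polynomial in the other variables. We can therefore grade these expressions by their total degree in the $z_b$, and \emph{degree} below always refers to this grading.

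Let $\sigma c_\sigma$ be the $\sigma$-term of the product of divided differences in the $z_b$ along a reduced word for $\sigma$. Put
\[
\gamma_\sigma=c_\sigma\prod_{b=1}^kz_b^{\,i_{\sigma(b)}-r_w(j_b,i_{\sigma(b)})}.
\]
The function $c_\sigma$ is non-zero and homogeneous of degree $-\ell(\sigma)$, so
\begin{equation}\label{deg}
\deg\gamma_\sigma=i_1+\dots+i_k-N(\sigma).
\end{equation}
Let $\varphi_\sigma(\theta)$ be the degree zero part of $\gamma_\sigma^{-1}\theta_\sigma$.

A $w$-diagram is \emph{$1$-reduced} if any two strands of colour $1$ cross at most once. Its \emph{permutation} is the element of $S_k$ defined by these strands. Such a diagram is \emph{taut} if, in addition, no strand of colour $1$ has a dot or crosses the same red strand twice. For a taut diagram $d$ with permutation $\tau$, erasing the red strands and lowering the colours gives a $\tau$-diagram $\bar d\in\bar\fB_\tau$.

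\begin{lemma}\label{lem10}
Let $d$ be $1$-reduced, with permutation $\tau$.
\begin{enumerate}[$($i$)$]
\item\label{lem10.1} We have $d_\sigma=0$ unless $\sigma\leq\tau$.
\item\label{lem10.2} All terms of each $d_\sigma$ have degree at least $\deg\gamma_\tau$.
\item\label{lem10.3} We have $\varphi_\tau(d)=\bar d$ if $d$ is taut, and $\varphi_\tau(d)=0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
The crossings between strands of colour $1$ form a reduced word for $\tau$. Expand each of these $\ell(\tau)$ divided differences into its two terms, both of degree $-1$. The resulting permutations are products of subwords, which proves \eqref{lem10.1}.

A strand of colour $1$ from gap $j$ to gap $i$ must move to the right across each of the $i-r_w(j,i)$ red strands $p$ with $p>j$ and $w(p)\leq i$. Each such crossing contributes the variable of the strand. There are further factors $z_b$ coming from dots or from crossings with red strands if and only if $d$ is not taut. All remaining generators depend polynomially on the $z_b$. This proves \eqref{lem10.2}.

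Only the full word contributes to $d_\tau$. Moving its permutation to the left labels each variable by the starting position of its strand. Hence $d_\tau$ is the product of $\gamma_\tau$, of the further factors just mentioned, and of the operators of the remaining generators. At $z_1=\dots=z_k=0$, a crossing of colours $2$ and $1$ acts as the corresponding crossing of colours $1$ and $0$ in $\bar\fB_\tau$. This proves \eqref{lem10.3}.
\end{proof}

If $\gamma_\sigma^{-1}\theta_\sigma$ has no terms of negative degree, and $g,g'$ are flat, then
\begin{equation}\label{flat}
\varphi_\sigma(g'\theta g)=\bar g'\varphi_\sigma(\theta)\bar g.
\end{equation}
Indeed, flat operators are polynomial in the $z_b$ and do not permute them.

\subsection{Proof of Theorem~\ref{thm2}}\label{s2.7}

\emph{The upper bound.} Refine the Bruhat order on $S_k$ to a total order $\preceq$. The basis elements in (W2) are $1$-reduced. Let $F_\sigma$ be the span of those whose permutation is $\preceq\sigma$, and define $F_{\prec\sigma}$ similarly.

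The diagrams $d_\pi$ with permutation $\tau$ are taut, and the corresponding $\bar d_\pi$ are an admissible choice in (W2) for $\bar\fB_\tau$. By Lemma~\ref{lem10}, comparing the terms of lowest degree shows that the $\tau$-components of the basis elements with permutation $\tau$ are linearly independent. Together with Lemma~\ref{lem10}\eqref{lem10.1}, this gives
\[
F_\sigma=\{\theta:\theta_\tau=0\text{ for all }\tau\succ\sigma\}.
\]
So $F_\sigma$ does not depend on the choice of the $d_\pi$ and is stable under flat diagrams. By Lemma~\ref{lem10}, the map $\varphi_\sigma$ sends $f'F_\sigma f$ onto $\bar f'\bar\fB_\sigma\bar f$, satisfies \eqref{flat} there, and has kernel
\[
f'F_{\prec\sigma}f+\sum_b f'F_\sigma fz_b.
\]

Let $H_\sigma$ and $H_{\prec\sigma}$ be the spans in $H$ of the tensors with middle factor in $F_\sigma$ and $F_{\prec\sigma}$. Consider the assignment
\begin{equation}\label{onto}
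H(\bar u,\sigma)\longrightarrow H_\sigma/H_{\prec\sigma},\qquad
\xi\otimes\varphi_\sigma(\theta)\otimes\eta\longmapsto\xi\otimes\theta\otimes\eta,
\end{equation}
where $\theta\in f'F_\sigma f$. It does not depend on the choice of $\theta$, since the $z_b$ kill $D(Q)$. By (H1) and \eqref{flat}, it does not depend on the lifts $f,f'$ of $\bar f,\bar f'$, and it is balanced over $\bar A$. So \eqref{onto} is a well-defined surjection.

Suppose that $\sigma\notin\Rook(u,w)$. Then some strand of colour $1$ is forced to cross a red strand bounding its top or bottom gap. Choose the lifts $f,f'$ so that these two strands are neighbours at that end, and choose the $d_\pi$ with their crossing at that end. Dots slide through this crossing. By (H2), the map \eqref{onto} is zero. Summing over $\sigma$ and using \eqref{H} gives the upper bound.

\emph{The lower bound.} Let $\sigma\in\Rook(u,w)$ be isolated, and let $d$ be $1$-reduced with permutation $\tau\neq\sigma$. If $\tau\not>\sigma$, then $d_\sigma=0$. If $\tau>\sigma$, then Lemma~\ref{lem10}\eqref{lem10.2} and \eqref{deg} show that all terms of $\gamma_\sigma^{-1}d_\sigma$ have degree at least $N(\sigma)-N(\tau)>0$. Consequently, for every $1$-reduced $d$,
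\begin{equation}\label{delta}
\varphi_\sigma(d)=\begin{cases}\bar d,&\text{if $d$ is taut with permutation }\sigma;\\0,&\text{otherwise.}\end{cases}
\end{equation}
Moreover, \eqref{flat} holds on all of $f'\fB_wf$. So the rule
\[
\xi\otimes\theta\otimes\eta\longmapsto\xi\otimes\varphi_\sigma(\theta)\otimes\eta\in H(\bar u,\sigma)
\]
respects (H1).

To check (H2), we may assume that $d$ is a basis diagram, between arbitrary sequences, with a crossing of colours $1$ and $0$ attached at one end. Such a $d$ is $1$-reduced. It cannot be taut with permutation $\sigma$: as $\sigma\in\Rook(u,w)$, the strands of colour $1$ in such a diagram avoid the red strands bounding their top and bottom gaps. Thus $\varphi_\sigma(d)=0$.

We obtain a linear map $H\to\bigoplus_\sigma H(\bar u,\sigma)$, where $\sigma$ runs over the isolated elements of $\Rook(u,w)$. It is surjective by \eqref{delta}. This proves claim~\eqref{thm2.1}.

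\emph{Equality.} Let $\tau$ cover $\sigma$ in the Bruhat order. Then $\tau=\sigma\cdot(b,c)$ with $b<c$ and $\sigma(b)<\sigma(c)$. By the definition of the rank function,
\[
N(\sigma)-N(\tau)=|\{p:j_b<p\leq j_c,\ i_{\sigma(b)}<w(p)\leq i_{\sigma(c)}\}|-1\ \geq\ n_{b,\sigma(b)}-1.
\]
If $w$ is spread for $u$, this is positive. Then every $\sigma$ is isolated, and claim~\eqref{thm2.2} follows. \qed

\subsection{Proof of Corollary~\ref{cor3}}\label{s2.8}

If the shape of $u$ has two rows, then $\bar u=e$. We have $m(e,\sigma)=1$ for all $\sigma$, since every Verma module in the principal block has socle $L_{w_0}$. So \eqref{cor3.1} follows from Theorem~\ref{thm2}\eqref{thm2.2}.

For \eqref{cor3.2}, note that there are at most $n^k$ standard tableaux of a shape with $n-\lambda_1=k$. The number of shapes with $\ba$-value at most $a$ is bounded independently of $n$, and all of them except $(n-a,a)$ have $k<a$. So the other shapes account for $O(n^{2a-2})$ elements $u$.

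Almost all $a$-element subsets of $\{1,\dots,n\}$ avoid $1$ and have their elements at mutual distance at least $n^{2/3}$. For large $n$, each such subset is the second row of a tight standard tableau. Hence almost all $u$ with $\ba(u)\leq a$ are given by a pair of such tableaux. For such a $u$ and a uniformly random $w$, each $n_{b,c}$ is hypergeometric, with mean at least $n^{1/3}$ and variance at most the mean. By Chebyshev's inequality, $w$ is spread for $u$ with probability $1-O(n^{-1/3})$.

For \eqref{cor3.3}, put $M=2a$ and $u=s_Ms_{2M}\cdots s_{aM}$. This element is tight of shape $(n-a,a)$, with $i_b=j_b=bM$. Let $w$ be the involution given by
\begin{gather*}
b\leftrightarrow bM,\qquad n+1-b\leftrightarrow bM+1\qquad(1\leq b\leq a),\\
bM+2c+\varepsilon\leftrightarrow cM+2b+\varepsilon\qquad(1\leq b,c<a,\ \varepsilon\in\{0,1\}),
\end{gather*}
and fixing all other numbers. The first line gives $J\times I\subset E(w)$, and the second shows that $w$ is spread for $u$. So $m(u,w)=a!$. \qed

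\subsection{Proof of Theorem~\ref{thm4}}\label{s2.9}

Here $\bar P=\bar Q$ is a single column. Put $\bar D=D(\bar P)$. The module $L(\bar P)$ is finite dimensional, so Proposition~\ref{prop6} gives $m(\bar u,e)=1$ and $m(\bar u,\sigma)=0$ for $\sigma\neq e$. By Theorem~\ref{thm2}\eqref{thm2.1}, we have $\dim H\leq1$, and we may assume that all $(j_b,i_b)$ lie in $E(w)$. By \eqref{onto}, the space $H$ is spanned by any one tensor $\xi\otimes d\otimes\eta$ in which $\xi(\eta)\neq0$, the diagram $d$ is taut, and $\bar d$ has no crossings or dots.

Repeated use of Proposition~\ref{prop9} shows that $\bar f\bar D\neq0$ if and only if, for each $c\geq1$, exactly one letter $c+1$ of $f$ lies between any two successive letters $c$. Call such sequences \emph{interlacing}.

\emph{Suppose that $n_{b,b}=0$ for some $b$.} Label the $b'$-th letter $c\geq1$ by the pair $(b',b'+c-1)$. The interlacing orders of the black letters are the linear extensions of the product order on these pairs. Only $(b,b+1)$ lies strictly between $(b,b)$ and $(b+1,b+1)$. We may therefore choose $\bar f$ so that the only black letter between the $b$-th and $(b+1)$-st letters $1$ is a single letter $2$.

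Since $n_{b,b}=0$, taut diagrams with permutations $e$ and $s_b$ have the same number of crossings of colours $1$ and $0$. Consider only the strands of these two colours, take a taut diagram with permutation $s_b$, and smooth its crossing of two strands of colour $1$. The result is taut, has permutation $e$, and has a slice at which the $b$-th and $(b+1)$-st strands of colour $1$ lie in the same gap. Insert the other black strands in the order $\bar f$, without crossings between black strands, and call the resulting diagram $d$.

At the distinguished slice, $d$ has three consecutive strands of colours $(1,2,1)$. The braid relation in (W1) gives $d=\pm(d'-d'')$, where each of $d',d''$ begins with the lower part of $d$ followed by a crossing of colours $1$ and $2$. The operator of that lower part is a monomial in the $z_b$, whatever the positions of the strands of higher colours. Hence each of $d',d''$ factors, at the bottom, through a flat diagram leading to a sequence which is not interlacing. So $\xi\otimes d\otimes\eta=0$ and $H=0$.

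\emph{Suppose that all $n_{b,b}\geq1$.} For each $b<k$, mark one red strand counted by $n_{b,b}$. The marked strands do not cross each other, and at both ends they separate the strands of colour $1$. Let $A'$ be the algebra with the same black strands as $A$ and with $k-1$ red strands. Lemma~\ref{lem8} provides the $A'$-module $D'=\bar D^{\{0,\dots,k-1\}}$.

We now remove the unmarked red strands. Put $h_\alpha=z_1\cdots z_\alpha$. Consider an unmarked red strand which has $\alpha$ strands of colour $1$ to its left at the bottom and $\beta$ at the top. A crossing which lowers this count from $\kappa$ to $\kappa-1$ acts as $z_\kappa$, and one which raises it acts as $1$. If $\beta\geq\alpha$, we leave the operator $\theta$ as it is. If $\beta<\alpha$, we replace it by $h_\beta\theta h_\alpha^{-1}$. This replacement exchanges the two rules. Indeed, $h_\kappa=h_{\kappa-1}z_\kappa$, and $h_\kappa$ commutes with every generator occurring while the count equals $\kappa$, because the $\kappa$-th and $(\kappa+1)$-st strands of colour $1$ are then separated.

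Doing this for all unmarked strands defines a linear map $\Psi:f'\fB_wf\to A'$, compatible with flat diagrams. On a diagram, $\Psi$ erases the unmarked red strands. For each of them, the crossings with strands of colour $1$ in one direction become dots, and those in the other direction disappear. The crossings forced by the end points are among those which disappear.

Consider the functional
\[
\xi\otimes\theta\otimes\eta\longmapsto\xi\big(\Psi(\theta)\eta\big),
\]
where $\xi$ and $\eta$ are regarded as elements of $(D')^*$ and $D'$. It respects (H1). If $d$ is taut with permutation $e$, then $\Psi(d)$ is flat and acts on $D'$ as $\bar d$. For any other diagram $d$, the diagram $\Psi(d)$ contains a dot of colour $1$ or a crossing which is not flat, so it acts as zero. Since all $(j_b,i_b)$ lie in $E(w)$, no diagram in (H2) is taut with permutation $e$. The functional therefore descends to a non-zero functional on $H$, and $\dim H=1$. \qed

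\section{Generalized Verma modules}\label{s3}

Let $K$ be a set of simple reflections, $W_K$ the subgroup it generates, and $w_K$ the longest element of $W_K$. For $y$ shortest in $W_Ky$, let $\Delta^K_y$ be the generalized Verma module with top $L_y$, induced from a finite dimensional module over the parabolic subalgebra of $K$. Irving \cite{Ir} characterized the simple modules which occur in the socle of some $\Delta_y^K$. We describe the multiplicities for a given $y$.

\begin{proposition}\label{prop11}
Let $x$ and $y$ be shortest in $W_Kx$ and $W_Ky$. Then
\[
\dim\Hom_{\mathfrak g}(L_x,\Delta^K_y)=\begin{cases}
m(w_0x,w_0w_Ky),&\text{if }\ba(w_0x)=\ell(w_K);\\
0,&\text{otherwise.}
\end{cases}
\]
\end{proposition}

\begin{proof}
Put $l=\ell(w_K)$. All elements of $w_0Kw_0$ are left descents of $w_0x$, so $\ba(w_0x)\geq l$. Inducing the BGG resolution for the Levi subalgebra (see \cite{Hu}) gives a resolution of $\Delta^K_y$ whose $i$-th term is the sum of the $\Delta_{zy}$ with $z\in W_K$ and $\ell(z)=i$. By Theorem~\ref{thm1}\eqref{thm1.1} and dimension shifting, $\Hom(L_x,\Delta^K_y)$ is the kernel of
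\[
\Ext^l(L_x,\Delta_{w_Ky})\longrightarrow\bigoplus_{s\in K}\Ext^l(L_x,\Delta_{sw_Ky}).
\]
For $s\in K$, the derived equivalence $\mathcal LT_s$ sends $L_x$ to $L_x[1]$ and $\Delta_{sw_Ky}$ to $\Delta_{w_Ky}$, see \cite{AS}. Each summand on the right is therefore $\Ext^{l-1}(L_x,\Delta_{w_Ky})=0$. The claim now follows from Theorem~\ref{thm1}\eqref{thm1.1} and the definition of $m$.
\end{proof}

\begin{corollary}\label{cor12}
Let $k\geq1$.
\begin{enumerate}[$($i$)$]
\item\label{cor12.1} If $K$ consists of $k$ consecutive simple reflections, then the socle of every $\Delta^K_y$ is multiplicity free. Its summands are the $L_x$ such that $x$ is shortest in $W_Kx$, the element $u=w_0x$ has shape $(n-k,1^k)$, and $u$ and $w=w_0w_Ky$ satisfy the conditions in Theorem~\ref{thm4}.
\item\label{cor12.2} For $n=2k(k+1)$, there is a set $K$ of $k$ commuting simple reflections such that a simple module has multiplicity $k!$ in the socle of some $\Delta^K_y$.
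\end{enumerate}
\end{corollary}

\begin{proof}
In \eqref{cor12.1}, if $x$ is shortest in $W_Kx$, then $w_0x$ has $k$ consecutive left descents, so its shape has at least $k+1$ rows. The only such shape with $\ba$-value $\binom{k+1}2$ is $(n-k,1^k)$. Now apply Proposition~\ref{prop11} and Theorem~\ref{thm4}.

For \eqref{cor12.2}, take $M$, $u$ and $w$ from the proof of Corollary~\ref{cor3}\eqref{cor3.3}, with $a=k$, and put $K=\{s_M,s_{2M},\dots,s_{kM}\}$. Then $w_0Kw_0=K$. Each element of $K$ is a left descent of $u$ and is not a left descent of $w$. So $w_0u$ is shortest in its coset and $w_0w$ is longest in its coset. Proposition~\ref{prop11} applies with $x=w_0u$ and $y=w_Kw_0w$.
\end{proof}

\section{Further remarks}\label{s4}

\subsection{The upper bound can be strict}\label{s4.1}

Let $w=426153\in S_6$, in one-line notation, and let $u$ be the element of shape $(4,1,1)$ with $I=J=\{2,4\}$. Both $(2,2)$ and $(4,4)$ lie in $E(w)$, so the upper bound in Theorem~\ref{thm2}\eqref{thm2.1} equals $1$. However, $n_{1,1}=0$, and Theorem~\ref{thm4} gives $m(u,w)=0$. Some hypothesis on $w$ is therefore necessary in Theorem~\ref{thm2}\eqref{thm2.2}.

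\subsection{Link homology}\label{s4.2}

For shapes with two rows, the algebra $A$ and the bimodules $\fB_w$ are those from which Webster \cite{We2} constructs Khovanov homology. Our rook placements resemble the tuples of intersection points used by Bigelow \cite{Bi} and Manolescu \cite{Ma}, and the space $H(u,w)$ invites comparison with the extreme diagonal of Khovanov homology studied by Ng \cite{Ng}. This analogy suggested Theorem~\ref{thm2}, but the proofs do not use it.

\subsection{What remains open}\label{s4.3}

We have not determined $\Ext^i_{\cO}(L_x,\Delta_y)$ for $i>\ba(w_0x)$, and we have not tracked the Koszul grading. If $u$ is not tight, we only have Theorem~\ref{thm1}. If $u$ is tight but not of hook shape, and some rook placement is not isolated, the two bounds in Theorem~\ref{thm2}\eqref{thm2.1} may differ. An exact formula in that case requires a description of the kernels of the maps \eqref{onto}.

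\end{document}
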